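\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\allowdisplaybreaks[1]

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Id}{{\rm d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\IL}{\mathsf{L}}
\newcommand{\IH}{\mathsf{H}}
\newcommand{\Cc}{\mathsf{C}^{\infty}_{\mathrm{c}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Calder\'on-Zygmund inequality and noncollapsing]{The Calder\'on-Zygmund inequality on Riemannian manifolds without a lower bound on the injectivity radius}
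\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"uneysu and Pigola proved the inequality
$$
\|\Hess(u)\|_{\IL^p}\leq C(\|u\|_{\IL^p}+\|\Delta u\|_{\IL^p}),\qquad 1<p<\infty,
$$
on manifolds with bounded Ricci curvature and positive injectivity radius. We show that a lower bound on the volume of unit balls can replace the injectivity radius bound, for all $p$ in dimensions at most four and for $p<4$ in every dimension. Counterexamples show that the full range of exponents is lost in every dimension from five on, and that without the volume bound the inequality can fail for all $p>2$ on a complete Ricci-flat four-manifold. We also prove the inequality, in all dimensions and for all $p$, under lower bounds on the Ricci curvature and the conjugate radius.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a geodesically complete Riemannian manifold of dimension $m\geq 2$, with volume measure $\mu$, and let $1<p<\infty$. One says that $M$ satisfies the \emph{Calder\'on-Zygmund inequality} $\CZ(p)$ if, for some $C>0$,
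$$
\|\Hess(u)\|_{p}\leq C(\|u\|_{p}+\|\Delta u\|_{p})\quad\text{for all }u\in\Cc(M).
$$
By a theorem of G\"uneysu and Pigola \cite{GP}, this is true for every $p$ when $\Ric$ is bounded and the injectivity radius is positive. The second hypothesis suggests two problems.

\begin{itemize}
\item \emph{Problem 1: Does a two-sided Ricci bound alone imply $\CZ(p)$?}
\item \emph{Problem 2: If not, is it enough to rule out collapsing, or to rule out nearby conjugate points?}
\end{itemize}

The closest earlier results are the following.

\begin{itemize}
\item[(A)] For $p\leq 2$ a lower Ricci bound suffices. See \cite{GP} for $p=2$, and Cao, Cheng and Thalmaier \cite{CCT} for $p<2$. So only $p>2$ is at issue.
\item[(B)] For $p>2$ even a lower bound on the sectional curvature is not enough. This is the outcome of work of De Philippis and N\'u\~nez-Zimbr\'on \cite{DN}, Marini and Veronelli \cite{MV}, and Honda, Mari, Rimoldi and Veronelli \cite{HMRV}. These constructions give no upper Ricci bound.
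\item[(C)] Marini, Meda, Pigola and Veronelli \cite{MMPV} proved $\CZ(p)$ for all $p$ under lower bounds on $\Ric$ and the injectivity radius; Honda and Zhang \cite{HZ} treat RCD spaces with positive injectivity radius. Han and Wang \cite{HW} proved $\CZ(p)$ for all $p$ when the curvature tensor $\mathrm R$ is bounded; for large $p$ see also \cite{Pi}. Kato conditions on $\mathrm{R}$ and $\nabla\Ric$ are used in \cite{CCT}.
\item[(D)] On noncollapsed manifolds with bounded Ricci curvature, Cheeger and Naber \cite[Section 7]{CN} estimate $\Hess(u)$ locally in $\IL^p$ for $p<4$. Their estimate is for bounded data, not for data in $\IL^p$.
\end{itemize}

Our main result needs no bound on the injectivity radius or on $\mathrm{R}$.

\begin{Theorem}\label{main}
Let $M$ be geodesically complete, and assume that
\begin{equation}\label{NC}
|\Ric|\leq K,\qquad \mu(\B_1(x))\geq v>0\quad\text{for all }x\in M.
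\end{equation}
\emph{a)} If $m\leq 4$, then $\CZ(p)$ holds for all $1<p<\infty$.\\
\emph{b)} If $m\geq 5$, then $\CZ(p)$ holds for all $1<p<4$.\\
For $p>2$ the constant depends only on $m,p,K,v$. Moreover, it is enough that \eqref{NC} holds on some Riemannian covering of $M$.
\end{Theorem}

The second criterion answers the other half of Problem 2. A positive injectivity radius and a bounded curvature tensor each give a positive conjugate radius, so it contains the results of \cite{GP}, \cite{MMPV} and \cite{HW} quoted above.

\begin{Theorem}\label{conj}
Let $M$ be geodesically complete with $\Ric\geq -K$ and conjugate radius at least $c>0$. Then $\CZ(p)$ holds for all $1<p<\infty$. For $p>2$ the constant depends only on $m,p,K,c$.
\end{Theorem}

Neither the volume bound nor the restriction on the dimension can be removed from Theorem \ref{main} a).

\begin{Theorem}\label{flat}
For each $m\geq 4$ there is a complete Ricci-flat $m$-manifold on which $\CZ(p)$ fails for all $p>2$.
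\end{Theorem}

\begin{Theorem}\label{high}
For each $m\geq 5$ there is a complete $m$-manifold which satisfies \eqref{NC} for some $K,v$, and on which $\CZ(p)$ fails for all $p>p_m$. Here $p_5=13$, and $p_m=6$ for $m\geq 6$.
\end{Theorem}

In dimensions $m\leq3$ the Ricci tensor controls $\mathrm R$. Therefore \emph{a two-sided Ricci bound implies $\CZ(p)$ for all $p$ if and only if $m\leq 3$, and \eqref{NC} implies $\CZ(p)$ for all $p$ if and only if $m\leq 4$}. We do not decide whether \eqref{NC} implies $\CZ(p)$ when $m\geq5$ and $4\leq p\leq p_m$.

The proof of Theorem \ref{main} begins, as in \cite{GP}, with elliptic estimates in harmonic charts. The size $\rho$ of these charts now has no lower bound, and they leave the error term $\|\rho^{-1}\Id u\|_p$. To control it we compare $u$ with harmonic functions at all scales above $\rho$, in the manner of Campanato, and sum the errors with the volume estimate of \cite{CN}. This gives $p<4$. In dimension four we show that gradients of harmonic functions decay almost linearly down to the scale $\rho$, which removes the restriction on $p$. Theorem \ref{conj} is more elementary. It uses the lifting to tangent spaces found in \cite{PWY} and, for bounded curvature, in \cite{HW}.

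Section \ref{not} fixes notation and Section \ref{loc} contains the local estimates. Theorems \ref{main} and \ref{conj} are proved in Section \ref{glob}, together with a consequence for Sobolev spaces. The counterexamples occupy Sections \ref{secflat} and \ref{sechigh}. The results we quote on harmonic coordinates are stated in Appendix \ref{app}.

\section{Setting and notation}\label{not}

Manifolds are smooth, connected and without boundary, and $\Delta=-\tr\Hess$. We write $\B_r(x)$ for open balls, $\fint$ for mean values, and
$$
[F]_{x,r}:=\Big(\fint_{\B_r(x)}|F|^2\,\Id\mu\Big)^{1/2}.
$$
For $p\geq2$ one has the interpolation inequality \cite[Section 3]{GP}
$$
\|\Id u\|_p\leq C(p)\big(\varepsilon^{-1}\|u\|_p+\varepsilon\|\Hess(u)\|_p\big),\qquad u\in\Cc(M),\ \varepsilon>0.
$$
Hence in this range $\CZ(p)$ follows from
\begin{equation}\label{weak}
\|\Hess(u)\|_p\leq C(\|\Delta u\|_p+\|\Id u\|_p+\|u\|_p),\qquad u\in\Cc(M).
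\end{equation}

If $M$ is complete with $\Ric\geq-K$, the following standard facts hold for $r\leq1$, with $C=C(m,K)$.
\begin{itemize}
\item[(F1)] $[u-\fint_{\B_r(x)}u]_{x,r}\leq Cr[\Id u]_{x,r}$ for $u\in\IH^{1,2}(\B_r(x))$, see \cite{Bu}.
\item[(F2)] If $h$ is harmonic on $\B_r(x)$, then $\sup_{\B_{r/2}(x)}|\Id h|$ is at most $Cr^{-1}\osc_{\B_r(x)}h$, and also at most $C[\Id h]_{x,r}$. The first bound is the Cheng-Yau estimate. The second comes from Bochner's formula and the mean value inequality, see \cite{PL}.
\item[(F3)] There is $\chi\in\Cc(\B_1(x))$ with $0\leq\chi\leq1$, $\chi=1$ on $\B_{1/2}(x)$ and $|\Id\chi|+|\Delta\chi|\leq C$, see \cite{CC1}.
\end{itemize}

\section{Local considerations}\label{loc}

Admissible charts and the harmonic radius $r_h$ are defined in Appendix \ref{app}. The first lemma is a scale invariant form of the local estimates of \cite{GP,MMPV}, and does not need completeness.

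\begin{Lemma}\label{chart}
Let $p\geq2$, and let $U$ be the image of a $p$-admissible chart of radius $r$ at $x$. Then $U\subset\B_{2r}(x)$, and for smooth $u$ one has, with $C=C(m,p)$,
$$
r^{-m}\int_{\B_{r/4}(x)}|\Hess(u)|^p\leq Cr^{-m}\int_U|\Delta u|^p+Cr^{-p}\Big(r^{-m}\int_U|\Id u|^2\Big)^{p/2}.
$$
\end{Lemma}

\begin{proof}
Scale so that $r=1$, and let $E_t\subset\IR^m$ be the ball of radius $t$ about $0$. Comparing lengths shows that $U\subset\B_2(x)$ and that $\B_{1/4}(x)$ lies in the image of $E_{1/2}$. We may assume that $u$ has Euclidean mean zero on $E_1$.

In the chart, $\Delta=-\sum g^{ij}\partial_i\partial_j$, and the $g^{ij}$ are uniformly H\"older continuous by Morrey's inequality. Finitely many applications of \cite[Theorem 9.11]{GT} and of the Sobolev inequality, on shrinking balls, give
$$
\|u\|_{\mathsf W^{2,p}(E_{1/2})}\leq C\big(\|\Delta u\|_{\IL^p(E_1)}+\|u\|_{\IL^2(E_1)}\big).
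$$
By the Poincar\'e inequality, $\|u\|_{\IL^2(E_1)}\leq C\|\partial u\|_{\IL^2(E_1)}$. Finally $\Hess(u)_{ij}=\partial_i\partial_ju-\sum_k\Gamma^k_{ij}\partial_ku$, and on $E_{1/2}$ the H\"older and Sobolev inequalities give
$$
\|\Gamma\,\partial u\|_{p}\leq C\|\partial g\|_{p+m}\|\partial u\|_{p(p+m)/m}\leq C\|u\|_{\mathsf W^{2,p}(E_{1/2})}.\qedhere
$$
\end{proof}

Local estimates descend along local isometries. The counting argument is a variant of the covering lemma of Kapovitch and Wilking \cite{KW}.

\begin{Lemma}\label{desc}
Let $M$ be complete with $\Ric\geq-K$, and let $p\geq2$, $0<2r\leq R$, $A>0$. Assume that for each $x\in M$ there are a local isometry $\pi:\hat M\to M$ and a point $o\in\pi^{-1}(x)$ such that $\B_{4R}(o)$ is relatively compact and
$$
\int_{\B_{2r}(o)}|\Hess(w)|^p\leq A\int_{\B_R(o)}\big(|\Delta w|^p+|\Id w|^p+|w|^p\big)
$$
for all smooth $w$ on $\hat M$. Then $M$ satisfies $\CZ(p)$ with a constant depending only on $m,p,K,r,R,A$.
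\end{Lemma}

\begin{proof}
Let $n(y,t)$ be the number of points of $\pi^{-1}(y)\cap\B_t(o)$, so that $\int_{\B_t(o)}F\circ\pi=\int_Mn(\cdot,t)F$. Lifting a minimizing geodesic from $y$ to $z$ shows that
$$
n(y,t)\leq n\big(z,t+\Id(y,z)\big)\quad\text{if }t+\Id(y,z)\leq4R.
$$
In particular $n(\cdot,2r)\geq n(x,r)$ on $\B_r(x)$, and $n(\cdot,R)\leq n(x,2R)1_{\B_R(x)}$. Taking $w=u\circ\pi$ we get
\begin{equation}\label{down}
\int_{\B_{r}(x)}|\Hess(u)|^p\leq A\,\frac{n(x,2R)}{n(x,r)}\int_{\B_R(x)}\big(|\Delta u|^p+|\Id u|^p+|u|^p\big).
\end{equation}
In the same way,
$$
n(x,2R)\mu(\B_{r/2}(x))\leq\mu(\B_{3R}(o)),\qquad \mu(\B_{r/2}(o))\leq n(x,r)\mu(\B_{r/2}(x)).
$$
So the quotient in \eqref{down} is at most $\mu(\B_{3R}(o))/\mu(\B_{r/2}(o))$, which is bounded by the Bishop-Gromov inequality. Now sum \eqref{down} over a maximal $r$-separated set of points $x$. The balls $\B_R(x)$ have bounded overlap, and \eqref{weak} follows.
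\end{proof}

For the rest of this section, $M$ is complete, $m\geq4$, and \eqref{NC} holds with $K=m-1$. Constants may depend on $m$ and $v$. Volume comparison gives
\begin{equation}\label{ahl}
C^{-1}r^m\leq\mu(\B_r(x))\leq Cr^m,\qquad r\leq1.
\end{equation}
Fix $r_0=r_0(m,v)\leq1/2$ such that $4\mu(\B_r(x))\leq\mu(\B_{r/r_0}(x))$ for all $x$ and $r\leq r_0$. Then (F1), applied on $\B_{r/r_0}(x)$, yields
\begin{equation}\label{fried}
[\varphi]_{x,r}\leq Cr[\Id\varphi]_{x,r},\qquad \varphi\in\IH^{1,2}_0(\B_r(x)),\ r\leq r_0.
\end{equation}
Define
$$
\rho(x):=\min\Big\{r_0,\ \inf_{z\in M}\big(r_h(z)+\Id(x,z)\big)\Big\}.
$$
This function is positive and $1$-Lipschitz, and $\rho\leq r_h$.

\begin{Lemma}\label{aik}
For $0\leq s<4$, $r\leq r_0$ and $x\in M$ one has
$$
\fint_{\B_r(x)}(r/\rho)^s\,\Id\mu\leq C(m,v,s).
$$
\end{Lemma}

\begin{proof}
Let $s<s'<4$ and $0<t\leq1$. A point of $\B_r(x)$ at which $\rho<tr$ lies within distance $tr$ of $\{z\in\B_{2r}(x):r_h(z)\leq tr\}$. By Theorem \ref{CNthm} a) for the metric $(2r)^{-2}g$, these points have measure at most $Ct^{s'}r^m$. Integrating the distribution function gives the claim.
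\end{proof}

The next estimate is where dimension four differs from higher dimensions.

\begin{Proposition}\label{decay}
Let $\alpha=0$, or let $m=4$ and $0<\alpha<1$. There is $C=C(m,v,\alpha)$ such that, whenever $\rho(x)\leq t\leq r\leq r_0$ and $h$ is harmonic on $\B_r(x)$,
$$
[\Id h]_{x,t}\leq C(t/r)^{\alpha}[\Id h]_{x,r}.
$$
\end{Proposition}

\begin{proof}
For $t>r/4$ this follows from \eqref{ahl}. So let $t\leq r/4$. The case $\alpha=0$ is then contained in (F2), and we assume $m=4$, $\alpha>0$.

There is an absolute constant $C_0$ with the following property: a harmonic function $h$ on the unit ball of $\IR^4$ with $|h|\leq1$, $h(0)=0$, $\Id h(0)=0$ satisfies $|h(z)|\leq C_0|z|^2$ for $|z|\leq1/2$. Fix $\theta\in(0,1/4)$ with $2C_0\theta^2<\theta^{1+\alpha}$. Let $\Theta(a)$ be the quotient of $\mu(\B_a(x))$ by the volume of a ball of radius $a$ in hyperbolic $4$-space. It is nonincreasing, and $C^{-1}\leq\Theta\leq1$ on $(0,1]$.

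\emph{Claim. There is $\delta=\delta(v,\alpha)\in(0,r_0)$ such that, if}
\begin{equation}\label{good}
\rho(x)/\delta\leq a\leq\delta\quad\text{and}\quad\Theta(\delta a)-\Theta(2a)\leq\delta,
\end{equation}
\emph{then every bounded harmonic function $h$ on $\B_a(x)$ satisfies}
$$
\osc_{\B_{\theta a}(x)}h\leq\theta^{1+\alpha}\osc_{\B_a(x)}h.
$$

Otherwise there are counterexamples $(M_i,x_i,a_i,h_i)$ with $\delta_i\to0$. Divide distances by $a_i$, and normalize so that $h_i(x_i)=0$ and $\osc_{\B_1(x_i)}h_i=1$. By Theorem \ref{CNthm} c), a subsequence of the balls $\B_1(x_i)$ converges to the unit ball about the vertex of $\IR^4/\Gamma$, where $\Gamma\subset\mathrm O(4)$ is finite and acts freely on $\mathbb S^3$.

Suppose $\Gamma$ were trivial. Theorem \ref{CNthm} b) would give $r_h\geq1/8$ on $\B_{1/2}(x_i)$ for large $i$. In the original metric this implies $\rho(x_i)\geq a_i/8$, contrary to $\rho(x_i)\leq\delta_ia_i$. Hence $\Gamma$ is nontrivial, and so it fixes no nonzero vector.

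By (F2), a subsequence of $h_i$ converges locally uniformly. The limit is harmonic away from the vertex, since the metrics converge there in $\mathsf C^1$. Its lift $h$ to the unit ball of $\IR^4$ is continuous, hence harmonic across $0$. As $h$ is $\Gamma$-invariant, $\Id h(0)=0$. Therefore $\limsup_i\osc_{\B_\theta(x_i)}h_i\leq2C_0\theta^2<\theta^{1+\alpha}$. This contradiction proves the Claim.

We now count exceptional scales, as in \cite{CN}. Put $a_l=\theta^lr/2$, and let $L\geq0$ be maximal with $a_L\geq2t$. Since $a_L\geq\rho(x)$, the first condition in \eqref{good} fails for at most $C(\theta,\delta)$ of the radii $a_0,\dots,a_L$. The same is true of the second condition, because the intervals $[\delta a_l,2a_l]$ have overlap at most $C(\theta,\delta)$ and $\Theta$ has total variation at most $1$. At the exceptional radii we use only that the oscillation is monotone in the radius. This gives
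$$
\osc_{\B_{2t}(x)}h\leq C\theta^{L(1+\alpha)}\osc_{\B_{r/2}(x)}h\leq C(t/r)^{1+\alpha}\,r\sup_{\B_{r/2}(x)}|\Id h|.
$$
The two bounds in (F2) complete the proof.
\end{proof}

\section{Geometric criteria for global Calder\'on-Zygmund inequalities}\label{glob}

We first record what the two criteria give for the second order Sobolev space $\IH^{2,p}(M)$ and the closure $\IH^{2,p}_0(M)$ of $\Cc(M)$ in it.

\begin{Corollary}
If $M$ and $p$ are as in Theorem \ref{main} or Theorem \ref{conj}, then
$$
\IH^{2,p}_0(M)=\IH^{2,p}(M)=\{u\in\IL^p(M):\Delta u\in\IL^p(M)\}.
$$
\end{Corollary}

\begin{proof}
Each space is contained in the next. On a complete manifold, $\Cc(M)$ is dense in the last one for the norm $\|u\|_p+\|\Delta u\|_p$; see Milatovic's appendix to \cite{GP2}. By $\CZ(p)$ and the gradient estimate that it implies \cite[Section 3]{GP}, this norm dominates the $\IH^{2,p}$-norm on $\Cc(M)$.
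\end{proof}

\begin{Example}
Join copies of the Eguchi-Hanson space, scaled by factors tending to $0$, as in the proof of Lemma \ref{glue} below. The resulting four-manifold has unbounded curvature, and its injectivity and conjugate radii are zero. It satisfies \eqref{NC}, and hence $\CZ(p)$ for all $1<p<\infty$.
\end{Example}

By (A), we may assume $p>2$ in the following two proofs.

\begin{proof}[Proof of Theorem \ref{conj}]
Given $x\in M$, let $\hat M$ be the ball of radius $c$ about the origin $o$ of $\mathrm T_xM$, with the metric pulled back by $\pi=\exp_x$. By the Gauss lemma $\Id(o,z)=|z|$, so smaller balls about $o$ are relatively compact. Put $\ell=c/10$. We check that the injectivity radius of $\hat M$ at any $z\in\B_\ell(o)$ is at least $\ell$.

The map $\exp_z$ is defined on the ball of radius $9\ell$, and it is nonsingular there because $\pi$ is a local isometry. Thus curves from $z$ of length less than $9\ell$ lift to $\mathrm T_z\hat M$. The endpoint of the lift does not change along a homotopy of such curves with fixed ends. Let $\gamma:[0,1]\to\hat M$ be a geodesic from $z$ of length less than $\ell$. Let $P_t$ be the curve which runs radially from $z$ to $o$, then radially to $\gamma(t)$, and then along $\gamma$ to $\gamma(1)$. Its length is less than $4\ell$. The lift of $P_0$ ends at $\dot\gamma(0)$, while $P_1$ depends only on $\gamma(1)$. So $\gamma(1)$ determines $\dot\gamma(0)$, as required.

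Theorem \ref{ACthm} now provides a $p$-admissible chart at $o$ of radius $r_1=r_1(m,p,K,c)\leq\ell$. By Lemma \ref{chart} and H\"older's inequality, Lemma \ref{desc} applies with $r=r_1/8$ and $R=2r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $m\leq3$, the curvature is bounded and Theorem \ref{conj} applies. Let $m\geq4$. After scaling, we may assume $K=m-1$. We can choose $\alpha$ as in Proposition \ref{decay}, and a number $s$, so that
$$
\beta:=1-\alpha\quad\text{satisfies}\quad \beta p<s<4.
$$
Indeed, take $\alpha=0$ if $p<4$, and $\alpha$ close to $1$ if $m=4$ and $p\geq4$. Let $u\in\Cc(M)$, and put
$$
f:=\Delta u,\qquad E(x):=\rho(x)^{-1}[\Id u]_{x,\rho(x)}.
$$

\emph{Step 1: reduction to $E$.} Lemma \ref{chart} with $r=\rho(x)/4$ gives
$$
\rho(x)^{-m}\int_{\B_{\rho(x)/16}(x)}|\Hess(u)|^p\leq C\rho(x)^{-m}\int_{\B_{\rho(x)/2}(x)}|f|^p+CE(x)^p.
$$
Fix $y\in M$ and $a\in\{1/16,1/2\}$. Since $\rho$ is $1$-Lipschitz, the set $\{x:\Id(x,y)<a\rho(x)\}$ lies between $\B_{\rho(y)/17}(y)$ and $\B_{\rho(y)}(y)$, and $\rho(y)/2\leq\rho\leq2\rho(y)$ on it. By \eqref{ahl}, the integral of $\rho^{-m}$ over this set lies between two positive constants. Integrating the last display in $x$ and using Fubini's theorem, we obtain
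\begin{equation}\label{step1}
\|\Hess(u)\|_p\leq C(\|f\|_p+\|E\|_p).
\end{equation}

\emph{Step 2: a pointwise bound.} Put $r_j=2^{-j}r_0$. Fix $x$, and let $k\geq0$ be maximal with $r_k\geq\rho(x)$. By \eqref{fried}, the equation $\Delta\varphi_j=f$ has a weak solution $\varphi_j\in\IH^{1,2}_0(\B_{r_j}(x))$, and
$$
[\Id\varphi_j]_{x,r_j}\leq Cr_j[f]_{x,r_j}.
$$
On $\B_{r_k}(x)$ write
$$
u=(u-\varphi_0)+\sum_{j=1}^k(\varphi_{j-1}-\varphi_j)+\varphi_k.
$$
The function $u-\varphi_0$ is harmonic on $\B_{r_0}(x)$, and its energy there is at most that of $u$. The function $\varphi_{j-1}-\varphi_j$ is harmonic on $\B_{r_j}(x)$. Apply Proposition \ref{decay} with $t=\rho(x)$ to these terms, and use $r_k<2\rho(x)$ for $\varphi_k$. The result is
$$
E(x)\leq C\Big(\frac{r_0}{\rho(x)}\Big)^{\beta}[\Id u]_{x,r_0}+C\sum_{j=0}^k\Big(\frac{r_j}{\rho(x)}\Big)^{\beta}[f]_{x,r_j}.
$$
Since $\beta<s/p$ and $r_j/\rho(x)\geq2^{k-j}$, H\"older's inequality for sums gives
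\begin{equation}\label{step2}
E(x)^p\leq C\Big(\frac{r_0}{\rho(x)}\Big)^{s}[\Id u]^p_{x,r_0}+C\sum_{j:\,r_j\geq\rho(x)}\Big(\frac{r_j}{\rho(x)}\Big)^{s}[f]^p_{x,r_j}.
\end{equation}

\emph{Step 3: summation over the scales.} Fubini's theorem, \eqref{ahl} and Lemma \ref{aik} show that for $G\geq0$ and $r\leq r_0$,
\begin{equation}\label{fub}
\int_M\Big(\frac r{\rho(x)}\Big)^s\Big(\fint_{\B_r(x)}G\Big)\,\Id\mu(x)\leq C\int_MG.
\end{equation}
Hence the first term in \eqref{step2} has integral at most $C\|\Id u\|_p^p$. For the others put $\eta=(p-2)/2>0$. By H\"older's inequality and Lemma \ref{aik},
$$
[f]_{x,r_j}^p\leq\Big(\fint_{\B_{r_j}(x)}\frac{r_j}{\rho}\Big)^{\eta}\fint_{\B_{r_j}(x)}|f|^p\Big(\frac{\rho}{r_j}\Big)^{\eta}\leq C\fint_{\B_{r_j}(x)}|f|^p\Big(\frac{\rho}{r_j}\Big)^{\eta}.
$$
If $r_j\geq\rho(x)$, then $\rho\leq2r_j$ on $\B_{r_j}(x)$. We may therefore use \eqref{fub} with $G=|f|^p(\rho/r_j)^\eta1_{\{\rho\leq2r_j\}}$, and get
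$$
\|E\|_p^p\leq C\|\Id u\|_p^p+C\int_M|f|^p\sum_{j:\,2r_j\geq\rho}\Big(\frac\rho{r_j}\Big)^\eta\,\Id\mu\leq C\big(\|\Id u\|_p^p+\|f\|_p^p\big).
$$
With \eqref{step1} this proves \eqref{weak}, and hence $\CZ(p)$.

Finally, suppose that \eqref{NC} holds on a Riemannian covering $\hat M$. Then $\CZ(p)$ holds on $\hat M$. Applying it to $\chi w$, with $\chi$ from (F3), verifies the hypothesis of Lemma \ref{desc} for $r=1/4$ and $R=1$.
\end{proof}

\section{Proof of Theorem \ref{flat}}\label{secflat}

The failure of $\CZ(p)$ is inherited by products with flat tori, so it suffices to take $m=4$. We use the Gibbons-Hawking metrics with infinitely many centers of Anderson, Kronheimer and LeBrun \cite{AKL}. The centers are placed in long chains, as in the Ooguri-Vafa metric. Let
$$
a_{n,k}:=(2^n+k/n^2,0,0),\qquad V(x):=\sum_{n\geq4}\sum_{k=1}^n\frac1{2|x-a_{n,k}|},\qquad x\in\IR^3.
$$
The series converges away from the centers $a_{n,k}$. Over their complement there is a circle bundle with a connection form $\vartheta$ such that $\Id\vartheta=*\Id V$. After one point is added over each center,
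$$
g=V|\Id x|^2+V^{-1}\vartheta^2
$$
extends to a smooth Ricci-flat metric on a four-manifold $M$ \cite{AKL}. It is complete, because the projection to $\IR^3$ is proper and $V\geq c/(1+|x|)$. The projection carries $\mu$ to $2\pi V\Id x$, and a function $u$ of $x$ satisfies
$$
|\Id u|=V^{-1/2}|\partial u|,\qquad \Delta u=-V^{-1}\textstyle\sum_i\partial_i^2u.
$$

Put $c_n=(2^n,0,0)$. Fix $\phi\in\Cc(\{|x|<3\})$ with $\phi=1$ for $|x|\leq2$, and set
$$
u_n(x):=(x_1-2^n)\,\phi(n(x-c_n)),\qquad u_n\in\Cc(M).
$$
The $l$-th chain, $l\neq n$, has distance at least $2^{l-2}$ from the ball $\{|x-c_n|\leq3/n\}$. On this ball the other chains therefore contribute $O(1)$ to $V$ and to $\partial V$. It follows that the support of $u_n$ has measure $O(1/n)$. The Euclidean Laplacian of $u_n$ is $O(n)$, and $V\geq n^2/8$ on its support. Hence $|u_n|+|\Delta u_n|\leq C/n$, and
\begin{equation}\label{ghup}
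\|u_n\|_p^p+\|\Delta u_n\|_p^p\leq Cn^{-p-1}.
\end{equation}

Now consider, for large $n$, the $n$ disjoint shells
$$
\frac1{20n^2}\leq|x-a_{n,k}|\leq\frac1{10n^2},\qquad k=1,\dots,n.
$$
On each of them $V\leq Cn^2\log n$. The nearest center contributes a vector of length at least $50n^4$ to $\partial V$, and the rest of the chain contributes at most $4n^4\sum_{i\geq1}i^{-2}<7n^4$. So $|\partial V|\geq n^4$. Since $|\Id u_n|=V^{-1/2}$ near the shells, Kato's inequality gives
$$
|\Hess(u_n)|\geq\big|\Id|\Id u_n|\big|=\tfrac12V^{-2}|\partial V|
$$
there. Integrating over the shells,
$$
\|\Hess(u_n)\|_p^p\geq c\,n\cdot n^{-6}\cdot n^{4p}(n^2\log n)^{1-2p}=c\,n^{-3}(\log n)^{1-2p}.
$$
For $p>2$, this and \eqref{ghup} contradict $\CZ(p)$ as $n\to\infty$. \qed

\section{Proof of Theorem \ref{high}}\label{sechigh}

Taking products with flat tori, we only need to treat $m=5$ and $m=6$. As in \cite{MV,HMRV}, a sequence of examples with growing constants is assembled into one manifold.

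\begin{Lemma}\label{glue}
Let $(M_j,o_j)$ be complete pointed $m$-manifolds which satisfy \eqref{NC} with fixed $K,v$. Assume the following.
\begin{itemize}
\item[(i)] $M_j\setminus\B_1(o_j)$ contains two disjoint charts, defined on the Euclidean unit ball, in which the metric is within $1/2$ of the Euclidean one in $\mathsf C^2$.
\item[(ii)] There are smooth functions $h_j$ with $h_j(o_j)=0$ and $|\Id h_j|+|\Delta h_j|\leq C$, such that $\int_{\B_{1/2}(o_j)}|\Hess(h_j)|^p\to\infty$ for all $p>p_*$.
\end{itemize}
Then there is a complete $m$-manifold which satisfies \eqref{NC} for some $K,v$, and on which $\CZ(p)$ fails for all $p>p_*$.
\end{Lemma}

\begin{proof}
With a fixed cut-off function, make the metric Euclidean on the ball of radius $1/2$ in each chart, leaving it unchanged outside the ball of radius $3/4$. Join the second Euclidean ball of $M_j$ to the first one of $M_{j+1}$ by a connected sum with a fixed neck.

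The resulting manifold is complete, since a divergent curve either eventually stays in finitely many summands or crosses infinitely many necks. On the charts and necks the metric is uniformly equivalent to a fixed one, with uniform $\mathsf C^2$ bounds. So $\Ric$ is bounded. A ball of a small fixed radius either lies in these regions or is an unchanged ball of some $M_j$, which gives the volume bound.

Finally let $u_j=\chi_jh_j$, with $\chi_j$ from (F3) centered at $o_j$. Then $\|u_j\|_p+\|\Delta u_j\|_p$ is bounded, while $\|\Hess(u_j)\|_p\to\infty$ for $p>p_*$.
\end{proof}

\subsection{Dimension six}
Li \cite{YL}, Conlon and Rochon \cite{CR}, and Sz\'ekelyhidi \cite{Sz} constructed a complete Ricci-flat K\"ahler metric $g$ on $\IC^3$ with the following properties. It has Euclidean volume growth, its tangent cone at infinity is $\IC\times\IC^2/\{\pm1\}$, and the function $z_1^2+z_2^2+z_3^2$, which corresponds to the factor $\IC$, grows at most linearly with the distance.

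The real part $h$ of this function is harmonic, and $\Id h$ is bounded by the Cheng-Yau estimate. Moreover $\Hess(h)\neq0$ at the origin, which is a nondegenerate critical point. Take
$$
M_j=(\IC^3,j^{-2}g),\qquad o_j=0,\qquad h_j=h/j.
$$
The Bishop-Gromov inequality gives \eqref{NC} uniformly in $j$. Condition (i) holds because blow-downs of the Ricci-flat metric $g$ converge smoothly on the regular part of the cone, which is flat. The integral in (ii) is at least $c\,j^{p-6}$. So Lemma \ref{glue} applies with $p_*=6$.

\subsection{Dimension five}
Here we construct explicit almost Ricci-flat metrics by letting an Eguchi-Hanson space vary slowly along a line. Fibrations of this kind are familiar in special holonomy \cite{JK,YL}, but no result from these papers is needed. Let $b$ be a large parameter. All constants below are independent of $b$.

\emph{The fibers.} Let $Q=\{z\in\IC^3:z_1^2+z_2^2+z_3^2=b^2\}$. Write
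$$
z=ye_2+i\tau e_3,\qquad y\geq b,\quad \tau=\sqrt{y^2-b^2},
$$
with $(e_1,e_2,e_3)$ an oriented orthonormal frame of $\IR^3$. This identifies $\{\tau>0\}$ with $(b,\infty)\times\mathrm{SO}(3)$. The forms
$$
\sigma_1=(\Id e_3,e_2),\qquad\sigma_2=(\Id e_1,e_3),\qquad\sigma_3=(\Id e_2,e_1)
$$
satisfy $\Id\sigma_1=\sigma_2\wedge\sigma_3$, and cyclically. Expanding $\Id z$ in the frame shows that $\Id y+i\tau\sigma_1$ and $\tau\sigma_2+iy\sigma_3$ span the $(1,0)$-forms. In particular $\Id^cy=\tau\sigma_1$, where $\Id^c=i(\bar\partial-\partial)$. The form
$$
\Omega:=\Id(y\sigma_2+i\tau\sigma_3)=\tau^{-1}(\Id y+i\tau\sigma_1)\wedge(\tau\sigma_2+iy\sigma_3)
$$
is closed, of type $(2,0)$ and $\mathrm{SO}(3)$-invariant. It is therefore a constant multiple of the standard holomorphic volume form of $Q$. Put
$$
\nu:=\tfrac12\Omega\wedge\bar\Omega=2y\,\Id y\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3,\qquad D:=\frac{\partial}{\partial(y^2)}.
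$$
For functions $A_i,B_i$ of $y$ one has
\begin{equation}\label{wedge}
\Id\Big(\sum_iA_i\sigma_i\Big)\wedge\Id\Big(\sum_iB_i\sigma_i\Big)=D\Big(\sum_iA_iB_i\Big)\,\nu.
\end{equation}

For $x\in\IR$ let
$$
q=\sqrt{x^2+y^2},\qquad\zeta=\sqrt{x^2+b^2},\qquad F=\log(1+1/q),
$$
so that $q\geq\zeta\geq b$ and $q^2-\zeta^2=\tau^2$. Define
\begin{align*}
\omega_0&:=\Id\Big(A_0\sigma_1+\frac{bx}y\sigma_2\Big),& A_0&:=\frac{\tau q}y,\\
\omega&:=\Id\Big(A\sigma_1+\frac{bx}y\sigma_2\Big),& A&:=\tau\Big(\frac{q^2}{y^2}+\frac2{q+\zeta}\Big)^{1/2}.
\end{align*}
In the computations on the fibers, $\Id$ acts on $Q$ and a prime denotes $\partial/\partial x$. These forms are smooth across $\{\tau=0\}$. Indeed, $y$ and $e_2$ are smooth on $Q$, we have $\tau\sigma_1=\Id^cy$, the form $\sigma_3\wedge\sigma_1$ is up to sign the pull-back by $e_2$ of the area form of $\mathbb S^2$, and
$$
\Id(\sigma_2/y)=-y^{-2}\,\mathrm{Re}\,\Omega+2y^{-1}\sigma_3\wedge\sigma_1.
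$$
By \eqref{wedge}, $\omega_0\wedge\Omega=\omega\wedge\Omega=0$, so both forms are of type $(1,1)$. Since $A_0^2+b^2x^2/y^2=\tau^2+x^2$ and $A^2=A_0^2+2(q-\zeta)$, we also get
\begin{equation}\label{MA}
\omega_0^2=\nu,\qquad\omega^2=\mathrm e^F\nu.
\end{equation}
Thus both forms are definite. As $y\to\infty$, locally uniformly in $x$ and with all derivatives, the associated symmetric tensors $k_0$ and $k$ are asymptotic to $y^{-1}\Id y^2+y\sum_i\sigma_i^2$. This is the flat metric on $\IR^4/\{\pm1\}$. Hence $k_0$ and $k$ are complete K\"ahler metrics. By \eqref{MA}, $k_0$ is Ricci-flat (it is an Eguchi-Hanson metric), and the Ricci form of $k$ is $-\frac12\Id\Id^cF$.

\begin{Lemma}\label{five}
For large $b$, the metric
$$
g_b:=\mathrm e^{F}\Id x^2+\mathrm e^{-F/2}k\quad\text{on }\IR\times Q
$$
has the following properties.\\
\emph{a)} $|\Ric|\leq Cb^{-5/2}$.\\
\emph{b)} It is complete, and every ball of radius $r>0$ has volume at least $cr^5$.\\
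\emph{c)} $|\Id x|\leq1$ and $|\Delta x|\leq Cb^{-2}$. Moreover $|\Hess(x)|\geq c/b$ on the set $Z=\{|x|\leq b,\ y\leq2b\}$, which has volume at least $cb^3$ and diameter at most $Cb$.
\end{Lemma}

\begin{proof}
\emph{Estimates on the fibers.} We identify real $(1,1)$-forms with symmetric tensors, and measure them with $k_0$. By \eqref{wedge}, for a function $e$ of $y$, the two eigenvalues of $\Id(\tau ye\,\sigma_1)$ with respect to $\omega_0$ have
\begin{equation}\label{eig}
\text{sum }\ 2D(\tau^2qe)\qquad\text{and product }\ D(\tau^2y^2e^2).
\end{equation}
Put $H:=\Id\Id^c(1/q)$ and $\lambda:=\zeta/q^2\leq1/b$. Since $q''=y^2q^{-3}$,
$$
\omega_0''=\Id(\tau yq^{-3}\sigma_1)=-H.
$$
By \eqref{eig}, $|H|\leq Cb^{-2}$, and the eigenvalues of $H$ have sum
$$
\tr\Hess_{k_0}(1/q)=-2D(\tau^2/q^2)=-2\lambda^2.
$$
Differentiating $\omega_0^2=\nu$ once and twice gives $\omega_0'\wedge\omega_0=0$ and $(\omega_0')^2=H\wedge\omega_0=-\lambda^2\nu$. So the eigenvalues of $\omega_0'$ are $\pm\lambda$.

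Next, $\omega-\omega_0=\Id(\tau ye\,\sigma_1)$ with
$$
e=\frac2{q(q+\zeta)}\Big(1+\sqrt{1+\frac{2y^2}{q^2(q+\zeta)}}\,\Big)^{-1}.
$$
In this expression each $\partial_x$ gains a factor $\zeta^{-1}$ and $D$ gains a factor $q^{-2}$. That is, $|D^i\partial_x^je|\leq Cq^{-2-2i}b^{-j}$ for $i\leq1$, $j\leq2$. Applying \eqref{eig} to $\partial_x^je$ yields
$$
|\partial_x^j(k-k_0)|\leq Cb^{-1-j},\qquad j=0,1,2.
$$
Consequently the endomorphism $S:=k^{-1}k'$ satisfies
\begin{equation}\label{S}
\begin{gathered}
|S|\leq Cb^{-1},\qquad S^2=\lambda^2I+O(b^{-3}),\\
kS'=k''-kS^2=-H-\lambda^2k+O(b^{-3}).
\end{gathered}
\end{equation}
From $|\Id y|_{k_0}^2\,\nu=2\,\Id y\wedge\Id^cy\wedge\omega_0$ we get $|\Id q|_{k_0}^2=\tau^2/q\leq q$. As $F'=-x/(q^2(q+1))$, it follows that
\begin{equation}\label{F}
|\Id F|\leq Cb^{-3/2},\quad|F'|\leq Cb^{-2},\quad|\Id F'|\leq Cb^{-5/2},\quad|F''|\leq Cb^{-3}.
\end{equation}
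Finally $\Id\Id^cF=\mathrm e^{-F}H-\Id F\wedge\Id^cF$, and therefore
\begin{equation}\label{ddF}
\Ric_k=-\tfrac12H+O(b^{-3}),\qquad\tr\Hess_k(F)=-2\lambda^2+O(b^{-3}).
\end{equation}

a) Write $g_b=N^2\Id x^2+\gamma$, with $N=\mathrm e^{F/2}\in[1,2]$ and $\gamma=\mathrm e^{-F/2}k$. The slices $\{x\}\times Q$ have unit normal $\mathbf n=N^{-1}\partial_x$ and shape operator
$$
W=\frac1{2N}\gamma^{-1}\gamma'=\frac1{2N}\Big(S-\frac{F'}2I\Big).
$$
By \eqref{MA}, the volume form of $\gamma$ is $\nu/2$, which is independent of $x$. Thus $\tr W=0$ and $\tr S=2F'$. The Gauss, Codazzi and Riccati equations then read
\begin{align*}
\Ric|_{\mathrm TQ}&=\Ric_\gamma-N^{-1}\Hess_\gamma(N)-N^{-1}\gamma W',\\
\Ric(\mathbf n,\mathbf n)&=-\tr(W^2)-N^{-1}\tr_\gamma\Hess_\gamma(N),\\
\Ric(\mathbf n,\cdot)|_{\mathrm TQ}&=\mathrm{div}_\gamma W.
\end{align*}
The formulas for a conformal change in dimension four, together with \eqref{F} and \eqref{ddF}, give
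\begin{align*}
\Ric_\gamma-N^{-1}\Hess_\gamma(N)&=\Ric_k+\tfrac14\big(\tr\Hess_k(F)\big)k-\tfrac38\,\Id F\otimes\Id F\\
&=-\tfrac12(H+\lambda^2k)+O(b^{-3}).
\end{align*}
By \eqref{S} and \eqref{F}, also $N^{-1}\gamma W'=-\frac12(H+\lambda^2k)+O(b^{-3})$. Similarly,
$$
\tr(W^2)=\lambda^2+O(b^{-3}),\qquad N^{-1}\tr_\gamma\Hess_\gamma(N)=-\lambda^2+O(b^{-3}).
$$
So the first two components of $\Ric$ are $O(b^{-3})$.

Since $\omega'$ is a closed $(1,1)$-form, $\mathrm{div}_kS=\frac12\Id\tr S=\Id F'$. As $W$ is trace free,
$$
\mathrm{div}_\gamma W=\mathrm e^F\mathrm{div}_k(\mathrm e^{-F}W)=O\big(|\Id F'|+|W||\Id F|\big)=O(b^{-5/2}).
$$

b) The metric is complete, because $N\geq1$ and the complete metrics $\gamma$ are uniformly equivalent to each other over bounded intervals of $x$. By the Bishop-Gromov inequality and the asymptotics of $k_0$, every $k_0$-ball of radius $r$ has at least half the Euclidean volume. So $\gamma$-balls have volume at least $cr^4$. The $g_b$-ball of radius $r$ about $(x,z)$ contains the product of $(x-r/4,x+r/4)$ with the ball of radius $r/2$ about $z$ in the slice through $x$. Since the volume form of $g_b$ is $N\Id x\wedge\nu/2$, the claim follows.

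c) The gradient of $x$ is $\mathbf n/N$. Hence $|\Id x|\leq1$ and $|\Delta x|=|N'|/N^3\leq Cb^{-2}$, and the restriction of $\Hess(x)$ to the slices is $N^{-1}\gamma W$. On $Z$ we have $\lambda\geq1/(5b)$, so $|W|\geq c/b$. The volume of $Z$ is read off from $\nu$. Each point of $Z$ is joined to $Z\cap\{x=0\}$ by a segment of length at most $2b$. The substitution $z\mapsto z/b$ shows that this last set has $k_0$-diameter $C\sqrt b$.
\end{proof}

To finish, let $b\to\infty$ along a sequence, and take
$$
M_b=(\IR\times Q,\ b^{-5/2}g_b),\qquad o_b\in Z\cap\{x=0\},\qquad h_b=b^{-5/4}x.
$$
By Lemma \ref{five}, \eqref{NC} holds uniformly and $|\Id h_b|+|\Delta h_b|\leq C$. The charts required in Lemma \ref{glue} (i) exist in the region $y\to\infty$, where the metric is asymptotically flat. In the rescaled metric, $Z\subset\B_{1/2}(o_b)$ for large $b$, the volume of $Z$ is at least $cb^{-13/4}$, and $|\Hess(h_b)|\geq cb^{1/4}$ on $Z$. Thus
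$$
\int_{\B_{1/2}(o_b)}|\Hess(h_b)|^p\geq c\,b^{(p-13)/4},
$$
and Lemma \ref{glue} applies with $p_*=13$. This proves Theorem \ref{high}. \qed

\appendix

\section{Harmonic coordinates}\label{app}

\begin{Definition}
A \emph{harmonic chart of radius $r$ at $x$} is a diffeomorphism from $\{|y|<r\}\subset\IR^m$ onto an open subset of $M$ which sends $0$ to $x$, has harmonic coordinate functions, and satisfies $\frac12(\delta_{ij})\leq(g_{ij})\leq2(\delta_{ij})$. It is \emph{$p$-admissible} if $\fint(r|\partial g|)^{p+m}\,\Id y\leq1$. The \emph{harmonic radius} $r_h(x)$ is the supremum of the radii $r$ of harmonic charts at $x$ with $r|\partial g|\leq1$.
\end{Definition}

The function $r_h$ is locally bounded away from zero, and there is a $p$-admissible chart at $x$ of every radius $r<r_h(x)$. The normalization in \cite{CN} is stricter than ours, which only makes the statements there stronger.

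The first result is the local form of the estimate of Anderson and Cheeger \cite{AC}; see \cite{HH}. It does not need completeness.

\begin{Theorem}\label{ACthm}
Suppose that $\B_\ell(o)$ is relatively compact, and that at all of its points $\Ric\geq-K$ and the injectivity radius is at least $\ell$. Then for each $p\geq2$ there is $r_1=r_1(m,p,K,\ell)>0$ such that there are $p$-admissible charts at $o$ of all radii $r\leq r_1$.
\end{Theorem}

\begin{Theorem}\label{CNthm}
All manifolds in the following statements are complete.\\
\emph{a)} If $|\Ric|\leq m-1$ and $\mu(\B_1(x))\geq v$, then for $0<s<4$ and $0<t\leq1$ the $t$-neighborhood of $\{z\in\B_1(x):r_h(z)\leq t\}$ has measure at most $C(m,v,s)t^s$.\\
\emph{b)} There is $\varepsilon=\varepsilon(m,v)>0$ such that $r_h(x)\geq1$ whenever $|\Ric|\leq\varepsilon$, $\mu(\B_1(x))\geq v$, and $\B_2(x)$ is $\varepsilon$-close to a Euclidean ball of radius $2$ in the Gromov-Hausdorff sense.\\
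\emph{c)} Let $(M_i,x_i)$ be four-manifolds with $\sup|\Ric|\to0$ and $\mu(\B_1(x_i))\geq v$. Assume that for all $a,a'\in(0,2]$,
$$
a^{-4}\mu(\B_a(x_i))-(a')^{-4}\mu(\B_{a'}(x_i))\to0.
$$
Then a subsequence of $(\B_1(x_i),x_i)$ converges in the pointed Gromov-Hausdorff sense to the unit ball about the vertex of $\IR^4/\Gamma$, where $\Gamma\subset\mathrm O(4)$ is finite and acts freely on $\mathbb S^3$. Away from the vertex the metrics converge in $\mathsf C^1$.
\end{Theorem}

Part a) is the main volume estimate of Cheeger and Naber, in the form stated in the remark following it in \cite[Section 1]{CN}. Part b) is due to Anderson and to Cheeger and Colding; see \cite[Section 2]{CN}. In c), the limit is a ball about the vertex of a metric cone, with $\mathsf C^1$ convergence on the regular set, by \cite{CC1,CC2}. The singular set of this cone is dilation invariant and has dimension zero \cite{CN}, so it is at most the vertex. The cross section is then an Einstein three-manifold with $\Ric=2$, that is, a spherical space form.

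\end{document}
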